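\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{{\rm(\theenumi)}}

\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\sz}{\mathsf z}
\newcommand{\br}{\operatorname{br}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\up}{{\uparrow}}
\newcommand{\List}{\mathfrak L}
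\newcommand{\Tmax}{\mathbf T_{\rm max}}
\newcommand{\Tmin}{\mathbf T_{\rm min}}
\newcommand{\Tint}{\mathbf T_{\rm int}}
\newcommand{\Tabk}{\mathbf T_{a,b,k}}
\newcommand{\CMAX}{\cT_{\rm max}(\cE)}
\newcommand{\CMIN}{\cT_{\rm min}(\cE)}
\newcommand{\CORT}{\cT_{\rm ort}(\cE)}
\newcommand{\CDIAG}{\cT_{\rm diag}(\cE)}

\title{\sc Unavoidable subsemilattices in union-closed set systems of infinite breadth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choi, Ghandehari and Pham proved that a union-closed set system of infinite breadth has a subsystem which projects onto one of three configurations. We determine the subsystem itself. Every semilattice of infinite breadth contains a copy of $\Tmax$, $\Tmin$, $\Tint$, or one of the semilattices $\Tabk$ with $a,b\ge0$ and $k\ge\max(2,a+b)$, all of which are defined explicitly. None of these embeds in another. Hence, up to mutual embeddability, they are exactly the minimal semilattices of infinite breadth, and no finite list would suffice. We also extend the subprojection theorem to arbitrary set systems of infinite VC-dimension, where exactly one more configuration is needed.
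\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Basic definitions}

A set system $\cS\subseteq\cP(\Omega)$ is \emph{union-closed} if it contains the union of any two of its members. It is then a (join) semilattice. Conversely, every semilattice $S$ is isomorphic to a union-closed set system, by the map $x\mapsto\{w\in S: x\not\le w\}$. An \emph{embedding} of semilattices is an injective map that preserves binary joins.

\begin{dfn}[Breadth]
A non-empty finite family $(x_i)_{i\in I}$ in a semilattice $S$ is \emph{incompressible} if no $x_i$ lies below the join of the others; one-element families count as incompressible. The \emph{breadth} $\br(S)$ is the supremum of the sizes of such families.
\end{dfn}

Let $\N=\{1,2,\dots\}$. We fix a set $\Gamma$ with a partition $\cE=(E_n)_{n\in\N}$ such that $|E_n|=n+1$, and write $E_{<n}=\bigcup_{j<n}E_j$ and $E_{>n}=\bigcup_{j>n}E_j$. Choi, Ghandehari and Pham \cite{CGP} consider the set systems
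\[
\CMAX=\{E_{<n}\cup\sx\},\qquad \CMIN=\{\sx\cup E_{>n}\},\qquad \CORT=\{E_{<n}\cup\sx\cup E_{>n}\},
\]
where $n$ ranges over $\N$ and $\sx$ over the non-empty subsets of $E_n$. If $\cS'\subseteq\cS\subseteq\cP(\Omega)$ and $X\subseteq\Omega$, then $\cS'\owedge X=\{\sz\cap X:\sz\in\cS'\}$ is called a \emph{subprojection} of $\cS$. The main theorem of \cite{CGP} states that every union-closed $\cS$ of infinite breadth has one of these three systems as a subprojection, once $\Gamma$ is identified with a suitable subset of $\Omega$.

In algebraic terms, that theorem finds a quotient of a subsemilattice of $\cS$. It leaves open which semilattices must actually occur inside $\cS$. We answer this question using the following quotients of the free semilattice on $\Gamma$, that is, of the non-empty finite subsets of $\Gamma$ under union. For such a subset $\sx$, put
\[
\supp\sx=\{n:\sx\cap E_n\neq\emptyset\},\qquad
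\sx^-=\sx\cap E_{\min\supp\sx},\qquad \sx^+=\sx\cap E_{\max\supp\sx}.
\]

\begin{dfn}[The list $\List$]\label{d:list}
A triple of integers $(a,b,k)$ is \emph{admissible} if $a,b\ge0$ and $k\ge\max(2,a+b)$. For finite sets $F,G\subseteq\N$ with at least two elements each, write $F\sim_{a,b,k}G$ if either $F=G$, or $F$ and $G$ both have at least $k$ elements, have the same $a$ smallest elements, and have the same $b$ largest elements.

The list $\List$ consists of the quotients of the free semilattice on $\Gamma$ by the following relations, with one quotient $\Tabk$ for each admissible triple.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l}
Semilattice & $\sx\equiv\sy$ if and only if\\ \hline
$\Tmax$ & $\sx^+=\sy^+$\\
$\Tmin$ & $\sx^-=\sy^-$\\
$\Tint$ & $\sx^-=\sy^-$ and $\max\supp\sx=\max\supp\sy$\\
$\Tabk$ & $\sx=\sy$, or both supports have size $\ge2$ and $\supp\sx\sim_{a,b,k}\supp\sy$
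\end{tabular}
\end{center}
\end{dfn}

These relations are congruences. For the first three, the data recorded for $\sx\cup\sz$ are determined by $\sz$ and the data for $\sx$. For the last, the $a$ smallest elements of $F\cup H$ are determined by $H$ and the $a$ smallest elements of $F$, and similarly for the $b$ largest. Distinct subsets of $E_n$ are never identified, so every member of $\List$ has infinite breadth.

The semilattices $\Tmax$ and $\Tmin$ are isomorphic to $\CMAX$ and $\CMIN$. The system $\CORT$ is obtained from $\mathbf T_{0,0,2}$ by identifying the class of each $E_n$ with the top element. It also contains a copy of $\mathbf T_{0,0,2}$, as one sees by mapping each $E_n$ injectively into $E_{n+1}$.

\subsection{The main result}

\begin{thm}[Main result]\label{t:main}\
\begin{enumerate}
\item A semilattice has infinite breadth if and only if it has a subsemilattice isomorphic to a member of $\List$.
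\item No member of $\List$ embeds in a different member of $\List$.
\item Let $\cS\subseteq\cP(\Omega)$ be union-closed with infinite breadth. There are a union-closed $\cS'\subseteq\cS$ and an identification of $\Gamma$ with a subset of $\Omega$ for which one of the following holds:
\begin{itemize}
\item $\cS'$ is isomorphic to $\Tmax$, and $\cS'\owedge\Gamma=\CMAX$;
\item $\cS'$ is isomorphic to $\Tmin$ or $\Tint$, and $\cS'\owedge\Gamma=\CMIN$;
\item $\cS'$ is isomorphic to $\Tint$ or some $\Tabk$, and $\cS'\owedge\Gamma=\CORT$.
\end{itemize}
\end{enumerate}
\end{thm}

Part (iii) contains the theorem of \cite{CGP}, which is not used in the proof. Parts (i) and (ii) show that the list is the only possible answer, in the following sense. Call a semilattice of infinite breadth \emph{minimal} if it embeds in each of its subsemilattices of infinite breadth.

\begin{cor}[Classification of the minimal semilattices]\label{c:minimal}
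A semilattice of infinite breadth is minimal if and only if it is mutually embeddable with a member of $\List$, and this member is unique. Any class of semilattices of infinite breadth that can replace $\List$ in Theorem~\ref{t:main}(i) contains a semilattice mutually embeddable with each member of $\List$. In particular, no finite class can do so.
\end{cor}

\begin{proof}
Suppose $Y$ has infinite breadth and embeds in $X\in\List$. By (i), some member of $\List$ embeds in $Y$, and by (ii) that member is $X$. So $X$ is minimal, as is anything mutually embeddable with it. The assertion about other classes follows too. Conversely, a minimal semilattice contains a copy of some $X\in\List$, and therefore embeds in $X$. Uniqueness follows from (ii).
\end{proof}

\begin{eg}[Why the three configurations are not enough]
The semilattice $\mathbf T_{0,0,3}$ consists of the non-empty subsets of the sets $E_n$, an element $z_{mn}$ for each pair $m<n$, and a top element. A subset of $E_m$ and a subset of $E_n$ have join $z_{mn}$, and any join involving three indices is the top. By Theorem~\ref{t:main}(ii), none of $\CMAX$, $\CMIN$, $\CORT$ embeds in it.

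More generally, a semilattice of infinite breadth with no infinite chain contains some $\mathbf T_{0,0,k}$. Indeed, $\Tmax$, $\Tmin$ and $\Tint$ have infinite chains. In $\Tabk$, the supports $\{1,\dots,n\}$ with $n\ge k$ give an infinite chain if $b\ge1$, and the supports $\{n,\dots,n+k-1\}$ give one if $b=0$ and $a\ge1$.
\end{eg}

The subprojection theorem can also be freed from the hypothesis of union-closure. Recall that $\cS$ \emph{shatters} $X$ if $\cS\owedge X=\cP(X)$, and that $\cS$ has \emph{infinite VC-dimension} if it shatters arbitrarily large finite sets. For union-closed systems this is equivalent to infinite breadth. Let $\CDIAG=\{\sx:n\in\N,\ \emptyset\ne\sx\subseteq E_n\}$.

\begin{thm}[Arbitrary set systems]\label{t:VC}
A set system has infinite VC-dimension if and only if it has a copy of $\CDIAG$, $\CMAX$, $\CMIN$ or $\CORT$ as a subprojection. None of these four has a copy of another as a subprojection.
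\end{thm}

\subsection{Context and related work}

\paragraph{Semilattices of infinite breadth.}
The closest earlier result is the theorem of \cite{CGP} quoted above. It grew out of the same authors' study of weighted semilattice algebras \cite{CGP1}, which treats the case of systems of finite sets. The first step of our argument (Lemma~\ref{l:first}) is a version of their dichotomy between $\cT_{\rm max}$-automatic and $J$-blocked systems. The remaining steps must control every join in a subsemilattice, which cannot be done by looking at witnesses of incompressibility alone.

\paragraph{Other unavoidable subsemilattices.}
Lawson, Mislove and Priestley \cite{LMP} studied the semilattices generated by infinite antichains. Chakir and Pouzet \cite{ChP} characterized well-founded algebraic lattices by forbidden subsemilattices of compact elements. One of their obstructions is the semilattice of bounded intervals of $\N$, which has breadth two. Our $\Tint$ is obtained from it by attaching a finite free semilattice to each left endpoint. Proposition~\ref{p:onesided} is analogous to their alternative between a descending chain and the interval semilattice.

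\paragraph{Canonical Ramsey theory.}
The patterns ``maximum'', ``minimum'' and ``minimum and maximum'' are familiar from Taylor's canonical theorem for finite unions \cite{Tay}, which we do not use. In that theorem one may merge many terms of a sequence into a single term. Here merging can destroy infinite breadth, and this is why the parameters $a,b,k$ survive.

\paragraph{VC-dimension.}
Hanneke and Xu \cite{HX} characterize infinite VC-dimension by \emph{VC-eluder sequences}: sequences of growing finite sets, each shattered by members that agree on all the earlier sets. The proof of Theorem~\ref{t:VC} begins with a construction of this kind, and also controls the behaviour on later sets.

\subsection{Outline of the proof}

A semilattice of infinite breadth contains finite Boolean semilattices, or \emph{cubes}, of every dimension. We improve a sequence of cubes until all joins between them are known.

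If $\Tmax$ does not embed, we can choose the cubes so that the breadth above each of their elements is finite. We then arrange that their tops generate a semilattice of finite breadth, rebuilding the cubes from the old tops if necessary. After shrinking, joining with an element of an earlier cube collapses each later cube to a point.

It remains to see what happens when a cube is joined with later cubes. If sufficiently many later cubes collapse it, we can regroup so that any two cubes collapse each other. All joins between cubes are then joins of tops, and a canonical form for sequences of finite breadth gives some $\Tabk$. Otherwise we obtain $\Tmin$ or $\Tint$.

Section~\ref{s:prelim} contains the tools. Section~\ref{s:targets} shows how to recognize the members of $\List$ and proves Theorem~\ref{t:main}(ii). Section~\ref{s:main} proves parts (i) and (iii) from three lemmas, which are established in Section~\ref{s:lemmas}. Theorem~\ref{t:VC} is proved in Section~\ref{s:VC}.

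\section{Preliminary results}\label{s:prelim}

\subsection{Notation and elementary facts}

Let $S$ be a semilattice. We put $\up x=\{y\in S:y\ge x\}$. Given a family $(u_i)$ in $S$ and a non-empty finite set $F$ of indices, we write $u_F=\bigvee_{i\in F}u_i$. The expression $x\vee u_\emptyset$ means $x$. On passing to a subsequence, we relabel it by $\N$.

We have $\br(S)\le d$ exactly when the join of every non-empty finite family is the join of at most $d$ of its terms. It follows that passing to a subsemilattice cannot increase breadth, and that $\br(S\times T)\le\br(S)+\br(T)$. Breadth can also be tested on generators:
\begin{equation}\label{eq:generators}
\text{if $(u_n)$ generates $S$ and no $d+1$ terms are incompressible, then $\br(S)\le d$.}
\end{equation}
Indeed, write each of $y_1,\dots,y_N\in S$ as a join of generators. The total join is the join of at most $d$ of the generators used, and each of these lies below some $y_i$.

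\subsection{Cubes and arrays}

A \emph{cube of dimension $d$} in $S$ is a subsemilattice $B$ isomorphic to $(\cP(\{1,\dots,d\}),\cup)$. Its bottom and top are denoted by $0_B$ and $1_B$. Intervals $[x,y]$ of a cube, always taken within that cube, are again cubes. An incompressible family $x_0,\dots,x_d$ gives a cube
\begin{equation}\label{eq:cube}
\{x_0\vee x_I: I\subseteq\{1,\dots,d\}\}
\end{equation}
of dimension $d$. So a semilattice of infinite breadth contains cubes of all dimensions.

\begin{lem}[Homomorphisms on a cube]\label{l:cube}
Let $B$ be a cube of dimension $N$, let $f:B\to T$ be a semilattice homomorphism, and let $d\ge1$.
\begin{enumerate}
\item If $\br(f(B))\le d\le N$, then $f$ is constant on an interval $[x,1_B]$ of dimension at least $N-d$.
\item If $N\ge2d$, then $B$ contains a cube of dimension $d$ on which $f$ is injective or constant.
\end{enumerate}
\end{lem}

\begin{proof}
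(i) Since $1_B$ is the join of the atoms, $f(1_B)=f(x)$ for some join $x$ of at most $d$ atoms.

(ii) If $\br(f(B))\le d$, use (i). Otherwise there are $x_0,\dots,x_d\in B$ with incompressible images, and $f$ is injective on the cube \eqref{eq:cube}.
\end{proof}

\begin{dfn}[Arrays]
An \emph{array} in $S$ is a sequence of cubes whose dimensions tend to infinity. To \emph{refine} an array is to pass to a subsequence and replace each cube by a cube contained in it, so that the dimensions still tend to infinity.
\end{dfn}

\subsection{Sequences of finite breadth}

Ramsey's theorem \cite{Ram} says that for any finite colouring of the $r$-element subsets of an infinite set, there is an infinite subset all of whose $r$-element subsets have the same colour. We also use it \emph{diagonally}. Suppose that for each $m$ we have finitely many such colourings on the integers greater than $m$. Keep the first index, make its colourings constant on an infinite set of later indices, keep the least of those, and continue. In the resulting subsequence, the colourings belonging to each index are constant on the later indices.

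\begin{dfn}[Convex sequences]
Let $d\ge1$. A sequence $(u_n)$ is \emph{$d$-convex} if $u_n\le u_F$ whenever $F$ has at least $d$ elements less than $n$ and at least $d$ elements greater than $n$.
\end{dfn}

This property passes to subsequences.

\begin{lem}[Convexity and breadth]\label{l:convex}
A sequence in a semilattice of breadth at most $d$ has a $d$-convex subsequence. If $(u_n)$ is $d$-convex and $|F|\ge2d$, then $u_F=u_{F'}$ for some $F'\subseteq F$ of size $2d$. In particular, a $d$-convex sequence generates a semilattice of breadth at most $2d$.
\end{lem}

\begin{proof}
Colour each set of $d+1$ indices by a position whose term lies below the join of the others. A homogeneous subsequence is $d$-convex. For the second assertion, let $F'$ consist of the $d$ smallest and $d$ largest elements of $F$. The last assertion follows from \eqref{eq:generators}.
\end{proof}

The next result is the source of the parameters in Definition~\ref{d:list}.

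\begin{prop}[Canonical form]\label{p:canonical}
Suppose $(u_n)$ generates a semilattice of finite breadth. After passing to a subsequence, there is an admissible triple $(a,b,k)$ such that, for all finite $F,G\subseteq\N$ with at least two elements each,
\[
u_F=u_G\iff F\sim_{a,b,k}G .
\]
\end{prop}

\begin{proof}
Let the breadth be at most $d$. For a non-empty finite $F$ and $n\notin F$, the \emph{type of $n$ over $F$} is the pair $(l,r)$, where $l$ counts the elements of $F$ less than $n$ and $r$ counts those greater than $n$. By Ramsey's theorem we may assume that, for $|F|\le d$, the truth of $u_n\le u_F$ depends only on this type. The same then holds for all $F$, since $u_n\le u_F$ if and only if $u_n\le u_{F'}$ for some non-empty $F'\subseteq F$ with $|F'|\le d$.

Let $A$ be the set of types for which $u_n\le u_F$. It is upward closed in the product order, and it is non-empty because no $d+1$ terms are incompressible. Let $a$, $b$ and $k_0$ be the respective minima of $l$, $r$ and $l+r$ over $(l,r)\in A$. Then $k_0\ge a+b$.

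\paragraph{Claim:} $A=\{(l,r): l\ge a,\ r\ge b,\ l+r\ge k_0\}$.

\medskip
Only the inclusion $\supseteq$ needs proof. Choose $(a,r_1)$, $(l_1,b)$ and $(l_0,r_0)$ in $A$ with $l_0+r_0=k_0$, and fix $N>\max(l_1,r_1)$. Given $(l,r)$ in the right-hand side, choose $n$ of type $(l,r)$ over a set $F$, with $F\cup\{n\}$ consisting of multiples of $N$. If $l\ge l_0$ and $r\ge r_0$, there is nothing to prove.

Suppose $l<l_0$. Since $l_0\le k_0\le|F|$, the set $F$ has an $l_0$-th smallest element $p$, and $p>n$. Each of $p+1,\dots,p+N-1$ has type $(l_0,|F|-l_0)$ over $F$. This type belongs to $A$, because $|F|-l_0\ge r_0$. Adjoining these integers to $F$ therefore gives a set $F'$ with $u_{F'}=u_F$. The type of $n$ over $F'$ is $(l,r+N-1)\ge(a,r_1)$. Hence $u_n\le u_{F'}=u_F$, and $(l,r)\in A$.

If $r<r_0$, argue symmetrically: let $p$ be the $r_0$-th largest element of $F$, adjoin $p-1,\dots,p-N+1$, and use $(l_1,b)$. This proves the claim.

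\medskip
Put $k=\max(2,k_0)$, so that $(a,b,k)$ is admissible. For $|F|\ge2$ and $n\notin F$ of type $(l,r)$ over $F$, we have shown that
\begin{equation}\label{eq:absorb}
u_n\le u_F\iff |F|\ge k,\ l\ge a\text{ and }r\ge b .
\end{equation}
Let $F\ne G$ have at least two elements each. Suppose $F\sim_{a,b,k}G$. Any $n\in G\setminus F$ is greater than the common $a$ smallest elements and less than the common $b$ largest ones, so $u_n\le u_F$. Thus $u_G\le u_F$, and equality holds by symmetry.

Conversely, suppose $u_F=u_G$. If $|F|<k$, then \eqref{eq:absorb} gives $G\subseteq F$, so $|G|<k$, and in turn $F\subseteq G$, a contradiction. Hence $|F|\ge k$, and likewise $|G|\ge k$. Let $n$ be the least element of the symmetric difference of $F$ and $G$. The two sets agree below $n$, and by \eqref{eq:absorb} they have at least $a$ elements there. So they have the same $a$ smallest elements. Using the greatest element of the symmetric difference, we find that they have the same $b$ largest elements.
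\end{proof}

\section{The target semilattices}\label{s:targets}

\subsection{Recognizing members of the list}

A family $(s_\gamma)_{\gamma\in\Gamma}$ in $S$ \emph{realizes} $X\in\List$ if, for all non-empty finite $\sx,\sy\subseteq\Gamma$, we have $s_\sx=s_\sy$ exactly when $\sx\equiv\sy$ in the definition of $X$. Such a family generates a copy of $X$, and every copy of $X$ is generated by such a family.

Given an array $(C_n)$ with $\dim C_n\ge n+1$, an \emph{atomic family} is obtained by choosing distinct atoms $s_\gamma$ ($\gamma\in E_n$) of $C_n$ for each $n$. The joins $s_\sx$ with $\emptyset\ne\sx\subseteq E_n$ are then distinct elements of $C_n\setminus\{0_{C_n}\}$.

\begin{lem}[Stacked cubes]\label{l:stack}
Let $(C_n)$ be an array in $S$. If $1_{C_m}\le0_{C_n}$ for all $m<n$, then $\Tmax$ embeds in $S$. If $1_{C_n}\le0_{C_m}$ for all $m<n$, then $\Tmin$ embeds in $S$.
\end{lem}

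\begin{proof}
Pass to a subsequence with $\dim C_n\ge n+1$ and take an atomic family. In the first case $s_\sx=s_{\sx^+}$, and in the second $s_\sx=s_{\sx^-}$. In both cases the sets $C_n\setminus\{0_{C_n}\}$ are pairwise disjoint. So the family realizes $\Tmax$ or $\Tmin$ respectively.
\end{proof}

\begin{dfn}[Two kinds of array]\label{d:kinds}
Let $(C_n)$ be an array, and put $u_n=1_{C_n}$.

The array is \emph{two-sided} if $(u_n)$ generates a semilattice of finite breadth and $x\vee y=u_m\vee u_n$ whenever $m\ne n$, $x\in C_m$ and $y\in C_n$.

The array is \emph{one-sided} if, for all $m<n$, the following hold:
\begin{itemize}
\item[(O1)] $x\vee y=x\vee u_n$ for all $x\in C_m$ and $y\in C_n$;
\item[(O2)] the map $x\mapsto x\vee u_n$ is injective on $C_m$;
\item[(O3)] $u_n\le x\vee u_l$ for all $x\in C_m$ and $l>n$.
\end{itemize}
\end{dfn}

A refinement of a one-sided array is one-sided. Indeed, each new top lies below the old one, and by (O1) it has the same joins with elements of earlier cubes.

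\begin{prop}[The two-sided case]\label{p:twosided}
If $S$ contains a two-sided array, then some $\Tabk$ embeds in $S$.
\end{prop}

\begin{proof}
Pass to a subsequence with $\dim C_n\ge n+2$, and then to a further subsequence whose tops satisfy the conclusion of Proposition~\ref{p:canonical} for some $(a,b,k)$. Take an atomic family.

If $|\supp\sx|\ge2$, then $s_\sx=u_{\supp\sx}$. So for sets whose supports have size at least two, $s_\sx=s_\sy$ if and only if $\supp\sx\sim_{a,b,k}\supp\sy$.

Now suppose $\sx\subseteq E_n$ and $s_\sx=s_\sy$. We have $s_\sx<u_n$, since $\dim C_n>|E_n|$. If $\sy\not\subseteq E_n$, then $s_\sx=s_{\sx\cup\sy}\ge u_n$, a contradiction. Hence $\sy\subseteq E_n$, and so $\sy=\sx$. The family realizes $\Tabk$.
\end{proof}

\begin{prop}[The one-sided case]\label{p:onesided}
If $S$ contains a one-sided array, then $\Tmin$ or $\Tint$ embeds in $S$.
\end{prop}

\begin{proof}
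Choose $c_m\in C_m$ so that $[0_{C_m},c_m]$ and $[c_m,u_m]$ both have dimension at least $\lfloor\frac12\dim C_m\rfloor$. By (O3), the sequence $(c_m\vee u_l)_{l>m}$ is non-decreasing. Let $M$ be the set of $m$ for which it is eventually constant.

\paragraph{Case 1: $M$ is infinite.}
For $m\in M$, let $w_m$ be the eventual value. Then $w_m\ge u_l$ for all $l>m$. Put
\[
D_m=\{x\vee w_m:x\in[c_m,u_m]\}.
\]
For large $l$ we have $x\vee w_m=x\vee u_l$ for all $x\in[c_m,u_m]$. So, by (O2), $D_m$ is a cube of the same dimension as $[c_m,u_m]$, with bottom $w_m$. If $m<n$ both lie in $M$, then for large $l$ we have $1_{D_n}=u_n\vee u_l\le w_m$. By Lemma~\ref{l:stack}, $\Tmin$ embeds in $S$.

\paragraph{Case 2: $M$ is finite.}
Discard the indices in $M$ and replace each $C_m$ by $[0_{C_m},c_m]$. The new array is one-sided. Writing $u_m$ for the new tops, none of the non-decreasing sequences $(u_m\vee u_l)_{l\ge m}$ is eventually constant. We can therefore choose a subsequence recursively so that $\dim C_n\ge n+1$ and
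\begin{equation}\label{eq:strict}
u_m\vee u_n<u_m\vee u_{n+1}\qquad\text{whenever }m\le n .
\end{equation}
Take an atomic family. If $\supp\sx$ has minimum $m$ and maximum $n$, then (O1) and (O3) give
\begin{equation}\label{eq:form}
s_\sx=s_{\sx^-}\ \text{ if }n=m,\qquad s_\sx=s_{\sx^-}\vee u_n\ \text{ if }n>m .
\end{equation}
Thus $s_\sx$ depends only on the class of $\sx$ in $\Tint$.

Conversely, suppose $s_\sx=s_\sy$, where $\supp\sy$ has minimum $m'$ and maximum $n'$. We may assume $m\le m'$. Joining both sides with $u_l$, for $l>\max(n,n')$, and using \eqref{eq:form} and (O3), we get
\[
s_{\sx^-}\vee u_l=s_{\sy^-}\vee u_l .
\]
If $m<m'$, the right-hand side is at most $u_{m'}\vee u_l\le0_{C_m}\vee u_l$. Then $s_{\sx^-}=0_{C_m}$ by (O2), which is false. So $m=m'$, and (O2) gives $\sx^-=\sy^-$. Finally, if $n<n'$ then $u_{n'}\le s_\sy=s_\sx\le u_m\vee u_n$, contrary to \eqref{eq:strict}. The case $n'<n$ is symmetric. Hence the family realizes $\Tint$.
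\end{proof}

\subsection{Telling the members apart}

Write $[\sx]$ for the class of $\sx$ in a member of $\List$, and abbreviate $[\{\gamma\}]$ to $[\gamma]$. The \emph{$n$-th level} of $\Tabk$ is $\{[\sx]:\emptyset\ne\sx\subseteq E_n\}$. It is a subsemilattice of breadth $n+1$.

\begin{lem}[Locating incompressible families]\label{l:level}
An incompressible family in $\Tabk$ with more than $k$ terms lies in a single level.
\end{lem}

\begin{proof}
Suppose $[\sx_1],\dots,[\sx_N]$ do not lie in a single level. Put $\sx=\bigcup_i\sx_i$ and $F=\supp\sx$, so that $|F|\ge2$. If $|F|<k$, let $H=F$. Otherwise, let $H$ be a $k$-element subset of $F$ containing its $a$ smallest and $b$ largest elements. Some union $\sy$ of at most $k$ of the $\sx_i$ satisfies $H\subseteq\supp\sy\subseteq F$, and then $\sy\equiv\sx$. So the family is not incompressible if $N>k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
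Let $\phi:X\to Y$ be an embedding between members of $\List$. We show that $X=Y$.

\paragraph{The case $Y=\Tmax$ or $\Tmin$.}
These are linear sums of finite posets, in order type $\omega$ and its reverse respectively. Neither embeds in the other, since only $\Tmax$ has an infinite ascending chain and only $\Tmin$ has an infinite descending chain. Neither has an infinite antichain. But in $\Tint$ and in $\Tabk$, choosing one generator $[\gamma]$ from each $E_n$ gives an infinite antichain. So $X=Y$.

\paragraph{The case $Y=\Tint$.}
Let $\pi:\Tint\to\Tmin$ be the natural quotient map. The map $[\sx]\mapsto(\pi[\sx],\max\supp\sx)$ embeds $\Tint$ in $\Tmin\times(\N,\max)$. The set
\[
V_m=\{[\sx]\in\Tint:\min\supp\sx\le m\}
\]
is upward closed. It has finite breadth, since it embeds in the product of a finite semilattice and a chain.

Every element of $\Tint$ has only finitely many elements below it, so $X\ne\Tmin$. Every $\up z$ in $\Tint$ is contained in some $V_m$, whereas every $\up z$ in $\Tmax$ has infinite breadth. So $X\ne\Tmax$.

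Suppose $X=\Tabk$, and let $E_1=\{\gamma,\gamma'\}$. Since $\phi[\gamma]$ and $\phi[\gamma']$ are incomparable, their images under $\pi$ differ. Choose $m$ with $\phi[\gamma],\phi[\gamma']\in V_m$. The generators from $E_{>1}$ generate a subsemilattice of infinite breadth, so $\phi[\delta]\notin V_m$ for some $\delta\in E_{>1}$. Then $\pi\phi[\delta]$ lies below both $\pi\phi[\gamma]$ and $\pi\phi[\gamma']$. Applying $\pi\phi$ to the equation $[\gamma]\vee[\delta]=[\gamma']\vee[\delta]$ gives $\pi\phi[\gamma]=\pi\phi[\gamma']$, a contradiction.

\paragraph{The case $Y=\Tabk$.}
For $n\ge k$, Lemma~\ref{l:level} shows that the elements $\phi[\gamma]$ ($\gamma\in E_n$) lie in a single level, say the $f(n)$-th. Comparing breadths gives $f(n)\ge n$. So $f$ is strictly increasing on some infinite set $M$.

If $\supp\sx\subseteq M$, then $\phi[\sx]$ is the class of a set with support $f(\supp\sx)$. Hence, for sets whose supports lie in $M$ and have at least two elements,
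\[
[\sx]=[\sy]\text{ in }X\iff\supp\sx\sim_{a,b,k}\supp\sy .
\]
In particular the class of such a set depends only on its support. This excludes $\Tmax$, $\Tmin$ and $\Tint$. So $X=\mathbf T_{a',b',k'}$, and $\sim_{a',b',k'}$ agrees with $\sim_{a,b,k}$ on subsets of $M$.

For $F\subseteq M$ with $|F|\ge3$ and $n\in F$, we have $F\setminus\{n\}\sim_{a,b,k}F$ exactly when $|F|>k$ and $n$ is not among the $a$ smallest or $b$ largest elements of $F$. Since $k\ge\max(2,a+b)$, the least size of $F$ for which such an $n$ exists is $k+1$. For large $F$, the possible positions of $n$ determine $a$ and $b$. Thus $(a',b',k')=(a,b,k)$.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

\subsection{Finding the subsemilattice}

Call $x\in S$ \emph{tame} if $\br(\up x)<\infty$, and call an array \emph{tame} if all elements of its cubes are tame. Any element above a tame element is tame.

\begin{dfn}[Prepared arrays]\label{d:prepared}
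An array $(B_n)$ is \emph{prepared} if there is a sequence $(t_n)$ in $S$ such that:
\begin{itemize}
\item[(P1)] $t_n\ge1_{B_n}$, and $x\vee y=x\vee t_n$ whenever $m<n$, $x\in B_m$ and $y\in B_n$;
\item[(P2)] $(t_n)$ is $d$-convex for some $d$.
\end{itemize}
\end{dfn}

We do not require $t_n\in B_n$. This ensures that both conditions survive refinement, with the corresponding subsequence of $(t_n)$.

\begin{lem}[Obtaining a tame array]\label{l:first}
If $S$ has infinite breadth and $\Tmax$ does not embed in $S$, then $S$ contains a tame array.
\end{lem}

\begin{lem}[From tame to prepared]\label{l:second}
If $S$ contains a tame array, then it contains a prepared array.
\end{lem}

\begin{lem}[Regrouping]\label{l:third}
If $S$ contains a prepared array, then it contains a two-sided array or a one-sided array.
\end{lem}

These lemmas are proved in Section~\ref{s:lemmas}.

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
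Every member of $\List$ has infinite breadth, which gives one direction. For the other, let $S$ have infinite breadth, and suppose $\Tmax$ does not embed in $S$. By the three lemmas, $S$ contains a two-sided or a one-sided array. Propositions~\ref{p:twosided} and~\ref{p:onesided} then give a copy of some $\Tabk$, of $\Tmin$, or of $\Tint$.
\end{proof}

\subsection{Finding the projection}

\begin{proof}[Proof of Theorem~\ref{t:main}(iii)]
By part (i), some family $(s_\gamma)$ in $\cS$ realizes some $X\in\List$. For $\gamma\in E_n$, choose a point
\[
\omega_\gamma\in s_\gamma\setminus s_{E_n\setminus\{\gamma\}},
\]
and choose $\gamma'\in E_n\setminus\{\gamma\}$. Since $\omega_\gamma\in s_\gamma\setminus s_{\gamma'}$, the following hold for $\delta\in E_m$ with $m\ne n$:
\[
\{\gamma,\delta\}\equiv\{\gamma',\delta\}\implies\omega_\gamma\in s_\delta,
\qquad\qquad
\{\gamma',\delta\}\equiv\{\gamma'\}\implies\omega_\gamma\notin s_\delta .
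\]
So for $m\ne n$ we obtain three possible patterns:
\begin{itemize}
\item if $X=\Tmax$, then $\omega_\gamma\in s_\delta$ exactly when $n<m$;
\item if $X=\Tmin$, then $\omega_\gamma\in s_\delta$ exactly when $n>m$;
\item if $X=\Tabk$, then $\omega_\gamma\in s_\delta$ always.
\end{itemize}

Suppose $X=\Tint$. Then $\omega_\gamma\in s_\delta$ for $m<n$. For $m>n$, we have $\omega_\gamma\in s_\delta$ if and only if $\omega_\gamma\in s_{\gamma'}\cup s_\delta$. As $\delta$ varies, this union depends only on $m$, and it increases with $m$. So there are two possible behaviours: either $\omega_\gamma\notin s_\delta$ for all $\delta\in E_{>n}$, or $\omega_\gamma\in s_\delta$ for all $\delta\in E_m$ once $m$ is large enough.

One behaviour is shared by at least half of $E_n$ for infinitely many $n$. Choose $n_1<n_2<\cdots$ and subsets of $E_{n_j}$ of size $j+1$ whose elements all have this behaviour. For the second behaviour, take each $n_j$ large enough for all the finitely many elements chosen earlier. Relabel these subsets as $E_j$. The restricted family still realizes $\Tint$, and it follows the second or third pattern above.

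In all cases the points $\omega_\gamma$ are distinct. Indeed, $\omega_\gamma$ lies in exactly one of the sets $s_\delta$ with $\delta$ in the block of $\gamma$, namely $s_\gamma$, and in all or none of the sets indexed by any other block. Identify $\gamma$ with $\omega_\gamma$. For $\delta\in E_m$, the three patterns say that $s_\delta\cap\Gamma$ equals
\[
E_{<m}\cup\{\delta\},\qquad \{\delta\}\cup E_{>m},\qquad E_{<m}\cup\{\delta\}\cup E_{>m},
\]
respectively. Under finite unions these sets generate $\CMAX$, $\CMIN$ and $\CORT$. So we may take $\cS'$ to be the union-closed system generated by the family $(s_\gamma)$.
\end{proof}

\section{Proofs of the three lemmas}\label{s:lemmas}

\begin{proof}[Proof of Lemma~\ref{l:first}]
If every element of $S$ is tame, any array will do. Suppose some element is not tame.

Assume that for every non-tame $w$ and every $d\ge1$, the semilattice $\up w$ contains a cube of dimension $d$ with non-tame top. Then we can recursively choose cubes $C_n$ of dimension $n$, with non-tame tops, such that $C_{n+1}\subseteq\up1_{C_n}$. By Lemma~\ref{l:stack}, $\Tmax$ embeds in $S$, contrary to hypothesis.

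Hence there are a non-tame $w$ and $d\ge1$ such that every cube of dimension $d$ in $\up w$ has tame top. For each $n$, choose a cube $C$ of dimension $n+d$ in $\up w$, and let $x$ be a join of $d$ of its atoms. Then $x$ is the top of the $d$-dimensional cube $[0_C,x]$, so it is tame. Thus $[x,1_C]$ is a cube of dimension $n$ consisting of tame elements.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:second}]
Let $(B_n)$ be a tame array, and put $t_n=1_{B_n}$.

\paragraph{Step 1: making the tops convex.}
We find a tame array whose tops are $d$-convex for some $d$. If some subsequence of $(t_n)$ generates a semilattice of finite breadth, this follows from Lemma~\ref{l:convex}. Assume that none does.

Let $d_m=\br(\up t_m)<\infty$. Applying Lemma~\ref{l:convex} diagonally, we may assume that $(t_m\vee t_n)_{n>m}$ is $d_m$-convex for each $m$. By our assumption and \eqref{eq:generators}, every tail of $(t_n)$ contains arbitrarily large incompressible families. We can therefore choose finite sets $I_1,I_2,\dots$ with $\max I_j<\min I_{j+1}$ such that $(t_n)_{n\in I_j}$ is incompressible and
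\[
|I_j|>j,\qquad |I_j|\ge d_m\quad\text{for all }m\in I_1\cup\dots\cup I_{j-1}.
\]
Let $C_j$ be a cube formed from $(t_n)_{n\in I_j}$ as in \eqref{eq:cube}. Its dimension is at least $j$, its bottom is one of the $t_n$, and its top is $t_{I_j}$. So $(C_j)$ is a tame array.

Let $h<i<j<l$, and pick $m\in I_h$. Both $I_i$ and $I_l$ have at least $d_m$ elements. By the convexity of $(t_m\vee t_n)_{n>m}$, every $n\in I_j$ satisfies $t_n\le t_m\vee t_{I_i}\vee t_{I_l}$. Hence
\[
1_{C_j}\le1_{C_h}\vee1_{C_i}\vee1_{C_l},
\]
and the new tops are $2$-convex.

\paragraph{Step 2: collapsing later cubes.}
We may now assume that $(B_n)$ is tame and that its tops $t_n$ satisfy (P2). Put $e_m=\br(\up0_{B_m})<\infty$. Choose a subsequence recursively so that
\[
\dim B_n\ge n+e_1+\dots+e_{n-1}.
\]
For $m<n$, the map $y\mapsto0_{B_m}\vee y$ is a homomorphism from $B_n$ into $\up0_{B_m}$. Apply Lemma~\ref{l:cube}(i) to these $n-1$ maps in turn. We obtain an interval $B_n'$ of $B_n$, with top $t_n$ and dimension at least $n$, on which they are all constant. If $m<n$, $x\in B'_m$ and $y\in B_n'$, then
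\[
x\vee y=x\vee0_{B_m}\vee y=x\vee0_{B_m}\vee t_n=x\vee t_n .
\]
So $(B'_n)$ is prepared.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:third}]
Let $(B_n)$, $(t_n)$ and $d$ be as in Definition~\ref{d:prepared}. For $m\in\N$ and a finite set $F$ of integers greater than $m$, define the homomorphism
\[
f_{m,F}:B_m\to S,\qquad f_{m,F}(x)=x\vee t_F .
\]
Its kernel is one of the finitely many equivalence relations on $B_m$. By Ramsey's theorem, applied diagonally, we may assume that for $|F|\le2d$ the kernel depends only on $m$ and $|F|$. By Lemma~\ref{l:convex}, the kernel for $|F|>2d$ is the same as the kernel for $|F|=2d$.

Apply Lemma~\ref{l:cube}(ii) $2d$ times to each $B_m$, discarding the finitely many cubes of dimension less than $2^{2d}$. This gives a refinement, consisting of cubes of positive dimension, in which every $f_{m,F}$ is injective or constant. The map $f_{m,\emptyset}$ is injective. If $f_{m,F}$ is constant, then so is $f_{m,G}$ for every $G\supseteq F$. After passing to a subsequence, we are therefore in one of two cases.
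\begin{itemize}
\item[(A)] There is $r$ with $0\le r<2d$ such that, for all $m$, the map $f_{m,F}$ is injective when $|F|\le r$ and constant when $|F|>r$.
\item[(B)] Every $f_{m,F}$ is injective. In this case put $r=d$.
\end{itemize}

Divide $\N$ into consecutive intervals $G_1,G_2,\dots$ of size $r+1$. Put $m_j=\min G_j$ and $F_j=G_j\setminus\{m_j\}$, and define
\[
C_j=f_{m_j,F_j}(B_{m_j}),\qquad u_j=1_{C_j}.
\]
Since $|F_j|=r$, the set $C_j$ is a cube of the same dimension as $B_{m_j}$. Thus $(C_j)$ is an array. Also $u_j\le t_{G_j}$ by (P1).

Let $i<j$, let $x=x'\vee t_{F_i}\in C_i$ with $x'\in B_{m_i}$, and let $y\in C_j$. By (P1),
\begin{equation}\label{eq:regroup}
x\vee y=x\vee t_{G_j}=f_{m_i,\,F_i\cup G_j}(x').
\end{equation}
In particular, $x\vee y$ does not depend on $y$.

\paragraph{Case (A).}
Since $|F_i\cup G_j|>r$, the join in \eqref{eq:regroup} does not depend on $x$ either. So it equals $u_i\vee u_j$. Moreover, \eqref{eq:regroup} shows that $u_H\ge t_{G_i}$ for every finite $H$ and every $i\in H$ other than $\min H$. If $H$ has at least $d+1$ elements on each side of $j$, then (P2) gives $u_H\ge t_{G_j}\ge u_j$. Thus $(u_j)$ is $(d+1)$-convex, and it generates a semilattice of finite breadth by Lemma~\ref{l:convex}. The array $(C_j)$ is two-sided.

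\paragraph{Case (B).}
Conditions (O1) and (O2) follow from \eqref{eq:regroup}. For (O3), let $i<j<l$ and $x\in C_i$. The sets $F_i$ and $G_l$ each have at least $d$ elements, and they lie on opposite sides of $G_j$. By \eqref{eq:regroup} and (P2),
\[
x\vee u_l\ \ge\ t_{F_i}\vee t_{G_l}\ \ge\ t_{G_j}\ \ge\ u_j .
\]
The array $(C_j)$ is one-sided.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\section{Set systems that need not be union-closed}\label{s:VC}

The Sauer--Shelah lemma \cite{Sau,She} states that a family of subsets of an $N$-element set which shatters no $d$-element set has at most $\sum_{i<d}\binom Ni$ members. For fixed $c$ and $d$, this is less than $2^N/c$ when $N$ is large. Hence:
\begin{quote}
$(*)$ If a family shatters a set $X$ which is sufficiently large in terms of $c$ and $d$, and the family is divided into $c$ classes, then some class shatters a $d$-element subset of $X$.
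\end{quote}

For $\alpha,\beta\in\{0,1\}$, let $\cT_{\alpha\beta}$ be the system obtained as follows. Take each non-empty $\sx\subseteq E_n$, for each $n$; add $E_{<n}$ to it if $\alpha=1$, and add $E_{>n}$ if $\beta=1$. These are the four systems in Theorem~\ref{t:VC}.

\begin{proof}[Proof of Theorem~\ref{t:VC}]
Each $\cT_{\alpha\beta}$ shatters every proper subset of every $E_n$. So any system with a copy of $\cT_{\alpha\beta}$ as a subprojection has infinite VC-dimension.

Conversely, let $\cS$ have infinite VC-dimension. We choose recursively sets $X_n$ of size $n$, and finite families $\cF_n\subseteq\cS$ shattering $X_n$, such that for $m<n$:
\begin{itemize}
\item[(a)] each point of $X_m$ lies in all or none of the members of $\cF_n$;
\item[(b)] each member of $\cF_m$ contains $X_n$ or is disjoint from it.
\end{itemize}
At stage $n$, start with a very large shattered set. By the pigeonhole principle, it has a large subset on which each of the finitely many earlier members has constant indicator function. Classify the members of $\cS$ by their intersections with $X_1\cup\dots\cup X_{n-1}$, and apply $(*)$. This gives $X_n$ and $\cF_n$. By (a), the sets $X_n$ are pairwise disjoint.

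After passing to a diagonal subsequence, the alternative that holds in (a) for a given point, or in (b) for a given member, does not depend on $n>m$. Record it by functions $\alpha_m:X_m\to\{0,1\}$ and $\beta_m:\cF_m\to\{0,1\}$, where $1$ stands for containment. Shrink $X_m$ by at most half to make $\alpha_m$ constant. Then use $(*)$ to shrink $\cF_m$ and $X_m$ so that $\beta_m$ is constant, $\cF_m$ still shatters $X_m$, and still $|X_m|\to\infty$.

After a further passage to a subsequence and to subsets, the constants $\alpha,\beta$ are independent of $m$, and $|X_m|=m+1$. Identify $E_m$ with $X_m$. The members of $\cF_m$ that meet $X_m$, taken over all $m$, form a subsystem whose projection on $\Gamma$ is $\cT_{\alpha\beta}$.

Finally, every member of $\cT_{\alpha\beta}$ is finite if $\beta=0$, and cofinite if $\beta=1$. Every point lies in only finitely many members if $\alpha=0$, and in all but finitely many if $\alpha=1$. These properties pass to subprojections, and they determine $(\alpha,\beta)$ for a system with infinitely many points and infinitely many members. So none of the four systems has a copy of another as a subprojection.
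\end{proof}

\end{document}
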